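\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\calE}{\mathscr E}
\newcommand{\calR}{\mathscr R}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{\Gamma_{\rm C}}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\aI}{a_{\rm I}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Diss}{\mathrm{Diss}_{\calR_1}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

\title{A short proof of convergence to local solutions\\
in quasistatic mixed-mode delamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

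\begin{document}
\maketitle

\begin{abstract}
Roub\'\i\v cek, Panagiotopoulos and Manti\v c proved that a semi-implicit
scheme for rate-independent delamination with interfacial plasticity
converges to local solutions. A shorter proof is given here. It rests on one
observation: a limit of single steps of the scheme is again a single step,
because the incremental functionals are uniformly convex and converge
uniformly on bounded sets. Strong convergence of the displacement and of the
slip follows from one estimate, and force equilibrium and both semi-stability
conditions can be read off from the limit step. No flow rule and no mutual
recovery sequence is used. The same argument covers finite elements.
\end{abstract}

\section{Introduction}

An adhesive joint usually absorbs more energy when it fails by shearing
(Mode~II) than by opening (Mode~I). The model of \cite{RKZ,RMP} accounts for
this by two variables on the interface: the fraction $\zeta$ of intact bonds
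and a plastic slip $\pi$. Both evolve rate-independently, while the
displacement $u$ stays in equilibrium. The stored energy is convex in
$(u,\pi)$ and in $\zeta$, but not jointly, so the evolution may jump.

Global minimization leads to energetic solutions \cite{MT,MR}, which may
rupture too early. A wider class is that of \emph{local solutions}
\cite{TZ,St}. Roub\'\i\v cek, Panagiotopoulos and Manti\v c \cite{RPM}
approximate them by minimizing alternately in $(u,\pi)$ and in $\zeta$, once
per time step. Their main result \cite[Proposition~2]{RPM} is the convergence
of this scheme at every time instant, and \cite[Proposition~3]{RPM} extends it
to finite elements. Schemes of this type are analysed for abstract separately
convex systems in \cite{R15}, see also \cite{MR}, and for plasticity with
damage in the bulk in \cite{RV}.

After Helly's selection, the proof in \cite{RPM} extracts a weak limit of the
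displacements along a time-dependent subsequence and identifies it by
uniqueness. It then obtains strong convergence of $u$ from the variational
inequality, and of $\pi$ from the discrete flow rule and a bound on the
driving force. Next it passes to the limit separately in the equilibrium and
in two semi-stability conditions, with a mutual recovery sequence for the
damage. Each of these arguments has to be adapted for finite elements.

The aim of this article is to replace all of them by one statement,
Lemma~\ref{lem}: \emph{a limit of steps is a step}. We apply Helly's theorem to
the inputs of a step, including the delayed slip, and we \emph{define}
$(u(t),\pi(t))$ as the output of the step with the limit inputs. Equilibrium
and semi-stability then need no limit passage, since they hold for the output
of any step.

The ingredients are known. The scheme, the cancellation in its energy estimate
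and the use of the delayed damage are taken from \cite{RPM}. The estimate in
Lemma~\ref{lem} is the usual perturbation bound for minimizers with quadratic
growth, cf.\ \cite{BS}; for such growth in rate-independent problems see
\cite{MT}. The pointwise nature of the damage problem is used in \cite{RPM13},
and the joint stability of $(u,\pi)$ is noted in \cite{RV}. For cohesive
fracture under global minimization, \cite{CF} also describes the limit at each
time as a minimizer of a limit of incremental functionals. The contribution
here is the arrangement of the proof around Lemma~\ref{lem}.

Sections~\ref{s-model} and~\ref{s-ls} recall the model and the notion of
solution. Section~\ref{s-disc} contains the whole proof of the main result,
Proposition~\ref{p-conv}, and Section~\ref{s-fem} treats finite elements. Two
points that are tacit in \cite{RPM} are made explicit: semi-stability at $t=0$
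is a condition on the data (Remark~\ref{r-zero}), and the finite elements must
approximate admissible states (condition \eqref{approx}).

\section{The mixed-mode delamination model}\label{s-model}

Let $\Omega_1,\Omega_2\subset\R^d$, $d=2,3$, be disjoint bounded Lipschitz
domains. Their common boundary $\GC$ is a Lipschitz manifold, possibly with
boundary, and $\Omega=\Omega_1\cup\GC\cup\Omega_2$. Up to a null set, the outer
boundary consists of disjoint open parts $\GD$ and $\GN$. The part $\GD$ meets
both $\partial\Omega_i$ and has positive distance from $\GC$. We write
$\jump{u}=u_1-u_2$ for the difference of the traces on $\GC$. Its normal and
tangential parts are $\jump{u}_{\rm N}=\jump{u}{\cdot}\nu$ and
$\jump{u}_{\rm T}$, where the unit normal $\nu$ points into $\Omega_1$. A
bounded measurable field $\mathbb T(x)$ maps $\R^{d-1}$ onto the tangent space
at $x\in\GC$. The time interval is $I=[0,T]$.

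We group the variables as $q=(u,\pi)$ and put
\begin{align*}
Q&=\{(u,\pi)\in H^1(\Omega{\setminus}\GC;\R^d)\times H^1(\GC;\R^{d-1}):\
u=0\text{ on }\GD\},\\
K&=\{q\in Q:\ \jump{u}_{\rm N}\ge0\text{ on }\GC\},\qquad
Z=\{\zeta\in L^\infty(\GC):\ 0\le\zeta\le1\},\\
\|q\|^2&=\int_{\Omega\setminus\GC}\mathbb Ce(u){:}e(u)\dd x
+\int_{\GC}\kappa_{\rm H}|\pi|^2+\kappa_{\rm G}|\nabla_{\rm S}\pi|^2\dd S,\\
\psi(q)&=\frac{\kappa_{\rm N}}2\jump{u}_{\rm N}^2
+\frac{\kappa_{\rm T}}2\big|\jump{u}_{\rm T}-\mathbb T\pi\big|^2 .
\end{align*}
Here $e(u)$ is the symmetric gradient and $\nabla_{\rm S}$ the surface
gradient. After the usual shift of the Dirichlet data, the stored energy of
\cite{RPM} is
\begin{equation}\label{E}
\calE(t,q,\zeta)=\frac12\|q\|^2+\int_{\GC}\zeta\,\psi(q)\dd S
-\langle f_1(t),u\rangle\qquad\text{for }(q,\zeta)\in K\times Z,
\end{equation}
and $+\infty$ otherwise. The dissipation potentials are
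\begin{equation}\label{R}
\calR_0(\dot\zeta)=\begin{cases}
-\int_{\GC}\aI\dot\zeta\dd S&\text{if }\dot\zeta\le0,\\
+\infty&\text{otherwise,}\end{cases}
\qquad
\calR_1(\dot\pi)=\int_{\GC}\sigma_{\rm yield}|\dot\pi|\dd S .
\end{equation}
Both satisfy the triangle inequality. We assume that
\begin{subequations}\label{ass}
\begin{align}
&\mathbb C\text{ is bounded, symmetric and uniformly positive definite},\\
&\kappa_{\rm H},\kappa_{\rm G},\aI,\sigma_{\rm yield}>0,\qquad
\kappa_{\rm N},\kappa_{\rm T}\ge0,\\
&f_1\in W^{1,1}(I;Q^*),\label{ass-f}\\
&q_0=(u_0,\pi_0)\in K,\qquad\zeta_0\in Z.\label{ass-0}
\end{align}
\end{subequations}
In \cite{RPM}, the load is
$\langle f_1,v\rangle=\int_{\GN}f{\cdot}v\dd S
-\int_{\Omega\setminus\GC}\mathbb Ce(u_{\rm D}){:}e(v)\dd x$, where
$u_{\rm D}\in W^{1,1}(I;H^1(\Omega;\R^d))$ extends the Dirichlet data and
$f\in W^{1,1}(I;L^p(\GN;\R^d))$, with $p>1$ if $d=2$ and $p=4/3$ if $d=3$.
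The trace theorem then gives \eqref{ass-f}.

By Korn's inequality, $\|\cdot\|$ is a Hilbert norm on $Q$, equivalent to the
$H^1$-norm. We denote its dual norm by $\|\cdot\|_*$. The set $K$ is a closed
convex cone. The linear map $q\mapsto(\jump{u},\pi)$ is compact from $Q$ to
$L^2(\GC)$. Hence $\psi:Q\to L^1(\GC)$ is continuous and maps bounded sets to
relatively compact sets. A bounded weakly* convergent sequence of functionals
converges uniformly on compact sets. Therefore, if $t_n\to t$ in $I$ and
$\zeta_n\weaks\zeta$ in $Z$, then
\begin{equation}\label{unif}
\calE(t_n,\cdot,\zeta_n)\to\calE(t,\cdot,\zeta)
\quad\text{uniformly on bounded subsets of }K.
\end{equation}

\section{Local solutions}\label{s-ls}

Let ${\rm B}(I;X)$ denote the bounded measurable maps defined everywhere on
$I$, with measurability meant in the weak* sense for $X=L^\infty(\GC)$. Let
${\rm BV}(I;X)$ denote the maps of bounded variation. We write
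$\Diss(\pi;[s,t])$ for the supremum of
$\sum_j\calR_1(\pi(r_j)-\pi(r_{j-1}))$ over all partitions
$s\le r_0<\dots<r_N\le t$, and $g^-=\max(-g,0)$. The following is
\cite[Definition~1]{RPM} in the present notation.

\begin{definition}[Local solutions]\label{def}
A measurable map $(q,\zeta):I\to K\times Z$ with $q(0)=q_0$ and
$\zeta(0)=\zeta_0$ is a local solution if there is an at most countable set
$J\subset I$ such that
\begin{subequations}\label{LS}
\begin{align}
&\forall t\in I{\setminus}J\ \ \forall v\text{ with }(v,\pi(t))\in K:\quad
\big\langle\calE_u'(t,q(t),\zeta(t)),v-u(t)\big\rangle\ge0,\label{LS-u}\\
&\forall t\in I\ \ \forall\wt\zeta\in Z,\ \wt\zeta\le\zeta(t):\quad
\calE(t,q(t),\zeta(t))\le\calE(t,q(t),\wt\zeta)
+\calR_0(\wt\zeta-\zeta(t)),\label{LS-z}\\
&\forall t\in I{\setminus}J\ \ \forall\wt\pi\in H^1(\GC;\R^{d-1}):\nonumber\\
&\qquad\calE(t,q(t),\zeta(t))\le\calE(t,(u(t),\wt\pi),\zeta(t))
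+\calR_1(\wt\pi-\pi(t)),\label{LS-p}\\
&\forall\,0\le s\le t\le T:\quad
\calE(t,q(t),\zeta(t))+\Diss(\pi;[s,t])+\calR_0(\zeta(t)-\zeta(s))\nonumber\\
&\hspace{12em}\le\calE(s,q(s),\zeta(s))
-\int_s^t\langle\dot f_1,u\rangle\dd r.\label{LS-E}
\end{align}
\end{subequations}
Here $\calE_u'$ is the partial derivative of the expression in \eqref{E}.
\end{definition}

\begin{remark}[The initial instant]\label{r-zero}
At $t=0$, condition \eqref{LS-z} involves only the data. It says that
\begin{equation}\label{zero}
\zeta_0\,(\psi(q_0)-\aI)\le0\quad\text{a.e.\ on }\GC.
\end{equation}
This does not follow from the hypotheses of \cite[Proposition~2]{RPM}: take
$\kappa_{\rm T}>0$, $u_0=0$, $\zeta_0=1$ and a large constant $\pi_0$. So that
proposition must be read either with \eqref{zero} assumed, or with \eqref{LS-z}
required only for $t>0$, as is done in \cite{RV}. We prove both readings.

Assumption \eqref{ass-0} just says that the initial energy is finite, and it
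costs no generality. The scheme below is meaningful only for $\zeta_0\in Z$,
and it does not involve $u_0$. An inadmissible $u_0$ can thus be replaced by
$0$ without affecting any statement about positive times.
\end{remark}

\section{The semi-implicit scheme, its stability and convergence}\label{s-disc}

Let $t\in I$, $\xi\in Z$ and $\rho\in H^1(\GC;\R^{d-1})$. We call $(q,\zeta)$ a
\emph{step from} $(t,\xi,\rho)$ if
\begin{subequations}\label{step}
\begin{align}
&q\ \text{ minimizes }\ F(\wt q):=\calE(t,\wt q,\xi)+\calR_1(\wt\pi-\rho)
\ \text{ over }\wt q=(\wt u,\wt\pi)\in K,\label{step-q}\\
&\zeta\ \text{ minimizes }\ \calE(t,q,\wt\zeta)+\calR_0(\wt\zeta-\xi)
\ \text{ over }\wt\zeta\in Z.\label{step-z}
\end{align}
\end{subequations}
For $\tau=T/n$, the scheme of \cite{RPM} starts from
$(q_\tau^0,\zeta_\tau^0)=(q_0,\zeta_0)$ and takes for
$(q_\tau^k,\zeta_\tau^k)$ any step from
$(k\tau,\zeta_\tau^{k-1},\pi_\tau^{k-1})$, $k=1,\dots,n$.

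We first record the elementary properties of a step. The functional $F$ is
continuous and coercive on $K$, and $F-\frac12\|\cdot\|^2$ is convex. So $F$
has exactly one minimizer $q$, and
\begin{equation}\label{growth}
F(q)+\tfrac12\|\wt q-q\|^2\le F(\wt q)\qquad\text{for all }\wt q\in K.
\end{equation}
The choice $\wt q=0$ gives
$\|q\|^2\le\langle f_1(t),u\rangle+\calR_1(\rho)-\calR_1(\pi-\rho)
\le\langle f_1(t),u\rangle+\calR_1(\pi)$. Hence
\begin{equation}\label{bound}
\|q\|\le M,\qquad\text{with $M$ independent of }(t,\xi,\rho).
\end{equation}
Problem \eqref{step-z} is to minimize $\int_{\GC}\wt\zeta g\dd S$ over
$0\le\wt\zeta\le\xi$, where $g=\psi(q)-\aI$. The minimum is attained at
$\xi\,1_{\{g<0\}}$. Thus steps exist, and \eqref{step-z} is equivalent to
\begin{equation}\label{value}
0\le\zeta\le\xi\qquad\text{and}\qquad
\int_{\GC}\zeta g\dd S=-\int_{\GC}\xi g^-\dd S.
\end{equation}
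Finally, by \eqref{step} and the triangle inequality, every step satisfies
\begin{subequations}\label{stab}
\begin{align}
\calE(t,q,\xi)&\le\calE(t,\wt q,\xi)+\calR_1(\wt\pi-\pi)
&&\text{for all }\wt q\in K,\label{stab-q}\\
\calE(t,q,\zeta)&\le\calE(t,q,\wt\zeta)+\calR_0(\wt\zeta-\zeta)
&&\text{for all }\wt\zeta\in Z.\label{stab-z}
\end{align}
\end{subequations}

For $(k{-}1)\tau<t\le k\tau$, put $t_\tau=k\tau$ and
\[
\bar q_\tau(t)=q_\tau^k,\qquad\bar\zeta_\tau(t)=\zeta_\tau^k,\qquad
\ul\zeta_\tau(t)=\zeta_\tau^{k-1},\qquad\ul\pi_\tau(t)=\pi_\tau^{k-1}.
\]
At $t=0$, put $t_\tau=0$ and give all interpolants their initial values.

\begin{proposition}[Stability of the scheme]\label{p-stab}
Under \eqref{ass}, the maps $\bar q_\tau:I\to Q$ are uniformly bounded, and
$\bar\zeta_\tau$ and $\bar\pi_\tau$ have uniformly bounded variation in
$L^1(\GC)$. There are numbers $\varepsilon_\tau\to0$ such that, for all
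$0\le s\le t\le T$,
\begin{multline}\label{disc-E}
\calE(t_\tau,\bar q_\tau(t),\bar\zeta_\tau(t))+\Diss(\bar\pi_\tau;[s,t])
+\calR_0(\bar\zeta_\tau(t)-\bar\zeta_\tau(s))\\
\le\calE(s_\tau,\bar q_\tau(s),\bar\zeta_\tau(s))
-\int_{s_\tau}^{t_\tau}\langle\dot f_1,\bar u_\tau\rangle\dd r
+\varepsilon_\tau .
\end{multline}
\end{proposition}

\begin{proof}
The first claim is \eqref{bound}. Omit the index $\tau$, and write
$\calE^k=\calE(k\tau,q^k,\zeta^k)$ and
$\delta^k=f_1(k\tau)-f_1((k{-}1)\tau)$. In the $k$th step, test \eqref{growth}
with $q^{k-1}$ and \eqref{step-z} with $\zeta^{k-1}$. On adding,
$\calE(k\tau,q^k,\zeta^{k-1})$ cancels, and Young's inequality gives
\begin{align*}
\calE^k-\calE^{k-1}+\calR_1(\pi^k-\pi^{k-1})+\calR_0(\zeta^k-\zeta^{k-1})
&\le-\langle\delta^k,u^{k-1}\rangle-\tfrac12\|q^k-q^{k-1}\|^2\\
&\le-\langle\delta^k,u^k\rangle+\tfrac12\|\delta^k\|_*^2 .
\end{align*}
Summation over $s_\tau<k\tau\le t_\tau$ yields \eqref{disc-E}, with
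\[
\varepsilon_\tau:=\tfrac12\sum_{k}\|\delta^k\|_*^2
\le\tfrac12\max_k\|\delta^k\|_*\int_0^T\|\dot f_1\|_*\dd r\to0.
\]
For $s=0$ and $t=T$, \eqref{disc-E} bounds the variations, because
$\calE^n\ge-M\|f_1(T)\|_*$.
\end{proof}

\begin{lemma}[A limit of steps is a step]\label{lem}
Let $(q_n,\zeta_n)$ be a step from $(t_n,\xi_n,\rho_n)$. Suppose that
$t_n\to t$, that $\xi_n\weaks\xi$ and $\zeta_n\weaks\zeta$ in $L^\infty(\GC)$,
and that $\rho_n\weak\rho$ in $H^1(\GC;\R^{d-1})$. Then $q_n$ converges
strongly in $Q$ to some $q$, and $(q,\zeta)$ is a step from $(t,\xi,\rho)$.
\end{lemma}

\begin{proof}
Let $F_n$ and $F$ be the functionals in \eqref{step-q} for
$(t_n,\xi_n,\rho_n)$ and $(t,\xi,\rho)$. Define $q$ as the minimizer of $F$.
By Rellich's theorem, $\calR_1(\rho_n-\rho)\to0$. Together with \eqref{unif},
this gives
\[
\eta_n:=\sup\{|F_n(p)-F(p)|:\ p\in K,\ \|p\|\le M+1\}\to0.
\]
By \eqref{growth}, \eqref{bound} and the minimality of $q_n$,
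\begin{equation}\label{key}
\tfrac12\|q_n-q\|^2\le F(q_n)-F(q)\le F_n(q_n)-F_n(q)+2\eta_n\le2\eta_n\to0.
\end{equation}
Hence $g_n:=\psi(q_n)-\aI$ converges to $g:=\psi(q)-\aI$ in $L^1(\GC)$, and
$g_n^-\to g^-$ as well. So \eqref{value} for $(\zeta_n,\xi_n,g_n)$ passes to
the limit and gives \eqref{value} for $(\zeta,\xi,g)$.
\end{proof}

\begin{proposition}[Convergence to local solutions]\label{p-conv}
Assume \eqref{ass} and let $\tau=T/n\to0$. There are a subsequence and maps
\begin{gather*}
u\in{\rm B}(I;H^1(\Omega{\setminus}\GC;\R^d)),\qquad
\zeta\in{\rm B}(I;L^\infty(\GC))\cap{\rm BV}(I;L^1(\GC)),\\
\pi\in{\rm B}(I;H^1(\GC;\R^{d-1}))\cap{\rm BV}(I;L^1(\GC;\R^{d-1})),
\end{gather*}
with $((u,\pi),\zeta)$ valued in $K\times Z$, such that for every $t\in I$
\begin{subequations}\label{conv}
\begin{align}
\bar u_\tau(t)&\to u(t)&&\text{in }H^1(\Omega{\setminus}\GC;\R^d),\\
\bar\zeta_\tau(t)&\weaks\zeta(t)&&\text{in }L^\infty(\GC),\\
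\bar\pi_\tau(t)&\to\pi(t)&&\text{in }H^1(\GC;\R^{d-1}).
\end{align}
\end{subequations}
Every limit of this kind satisfies the initial conditions and \eqref{LS}, with
\eqref{LS-z} for all $t>0$. It is therefore a local solution whenever the data
satisfy the necessary condition \eqref{zero}.
\end{proposition}

\begin{proof}
\emph{Selection.} Helly's theorem says that a sequence of real functions on
$I$ with uniformly bounded values and variations has a subsequence converging
at every point. By Proposition~\ref{p-stab}, it applies to the integrals of
$\bar\zeta_\tau$, $\ul\zeta_\tau$ and $\ul\pi_\tau$ against any fixed bounded
function on $\GC$. Take countably many such functions, dense in $L^2(\GC)$,
and a diagonal subsequence. In view of the uniform bounds, for every $t\in I$
we obtain
\[
\bar\zeta_\tau(t)\weaks\zeta(t),\quad
\ul\zeta_\tau(t)\weaks\ul\zeta(t)\quad\text{in }L^\infty(\GC),\qquad
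\ul\pi_\tau(t)\weak\ul\pi(t)\quad\text{in }H^1(\GC;\R^{d-1}).
\]
For $t>0$, the pair $(\bar q_\tau(t),\bar\zeta_\tau(t))$ is a step from
$(t_\tau,\ul\zeta_\tau(t),\ul\pi_\tau(t))$. By Lemma~\ref{lem},
$\bar q_\tau(t)$ converges in $Q$ to some $q(t)=(u(t),\pi(t))$, and
\begin{equation}\label{limit-step}
(q(t),\zeta(t))\ \text{ is a step from }\ (t,\ul\zeta(t),\ul\pi(t))
\qquad\text{for every }t>0.
\end{equation}
At $t=0$ the interpolants equal the data. This proves \eqref{conv} and the
initial conditions. The limits are measurable, being pointwise limits of
piecewise constant maps, and they inherit the bounds of
Proposition~\ref{p-stab}. The selection can be made inside any subsequence
that already satisfies \eqref{conv}, so what follows applies to every limit.

\emph{Equilibrium and semi-stability.} By \eqref{limit-step}, the limit
satisfies \eqref{stab} with $\xi=\ul\zeta(t)$. In particular, \eqref{LS-z}
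holds for all $t>0$. If $s<t$ and $\tau<t-s$, then
$\bar\zeta_\tau(t)\le\ul\zeta_\tau(t)\le\bar\zeta_\tau(s)$. Hence
\[
\zeta(t)\le\ul\zeta(t)\le\zeta(s)\qquad\text{for }s<t.
\]
Let $J$ consist of $0$ and the discontinuity points of the monotone function
$t\mapsto\int_{\GC}\zeta(t)\dd S$. This set is at most countable. For
$t\notin J$, integrating over $\GC$ and letting $s\uparrow t$ shows that
$\ul\zeta(t)=\zeta(t)$. Then \eqref{stab-q} with $\wt u=u(t)$ is \eqref{LS-p}.
With $\wt\pi=\pi(t)$, it says that $u(t)$ minimizes the energy over the convex
set of admissible displacements, which gives \eqref{LS-u}.

\emph{Energy inequality.} Let $\tau\to0$ in \eqref{disc-E}. The two energies
converge by \eqref{unif} and the strong convergence of $\bar q_\tau$. The
$\calR_0$-term converges by weak* convergence, and the integral by dominated
convergence. The term $\Diss$ is lower semicontinuous, since it is a supremum
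of finite sums each of which converges. This gives \eqref{LS-E}.
\end{proof}

\begin{remark}[Jump times]
Statement \eqref{limit-step} holds also at the exceptional times $t\in J$,
$t>0$. There, \eqref{LS-u} and \eqref{LS-p} remain true with $\zeta(t)$
replaced by $\ul\zeta(t)$, which lies between $\zeta(t)$ and its left limit.
\end{remark}

\section{Finite-element approximation}\label{s-fem}

Let now $\Omega_1$, $\Omega_2$, $\GD$ and $\GC$ be polyhedral. Consider
conforming simplicial meshes of $\Omega_1$ and $\Omega_2$ that match on $\GC$,
resolve $\GD$ and $\GC$, and have maximal diameter $h\to0$. Let
$K_h\subset K$ consist of the element-wise affine pairs, and $Z_h\subset Z$ of
the element-wise constant functions. The fully discrete scheme of \cite{RPM}
is \eqref{step} with $K_h,Z_h$ in place of $K,Z$. We require that
\begin{equation}\label{approx}
\operatorname{dist}(q,K_h)\to0\qquad\text{for every }q\in K.
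\end{equation}
The proof of \cite[Proposition~3]{RPM} uses this property without verifying
it. Small diameters alone do not ensure approximation in $H^1$ \cite{Os}, but
shape regularity does, see Lemma~\ref{l-approx}. The scheme is started from
any $(q_h^0,\zeta_h^0)\in K_h\times Z_h$ with $q_h^0\to q_0$ in $Q$ and
$\zeta_h^0\weaks\zeta_0$.

\begin{proposition}[Convergence of the fully discrete scheme]\label{p-fem}
Assume \eqref{ass} and \eqref{approx}. Then the fully discrete solutions exist
and satisfy \eqref{stab} with test functions in $K_h$ and $Z_h$.
Proposition~\ref{p-stab} holds for them uniformly in $h$, and
Proposition~\ref{p-conv} holds along any sequence $(\tau,h)\to(0,0)$, with no
relation between $\tau$ and $h$.
\end{proposition}

\begin{proof}
Let $P_h$ take the mean value on each element of $\GC$. Since $K_h$ is a closed
convex cone, \eqref{growth} holds on $K_h$, and \eqref{bound} holds with the
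same $M$. For $\xi\in Z_h$, the damage problem is solved by
$\xi\,1_{\{P_hg<0\}}$ and is equivalent to \eqref{value} with $P_hg$ in place
of $g$. The proofs of \eqref{stab} and Proposition~\ref{p-stab} are unchanged.

Now let the steps in Lemma~\ref{lem} be fully discrete, with $h_n\to0$, and
let $q$ again minimize $F$ over $K$. Choose $p_n\in K_{h_n}$ with $p_n\to q$.
For large $n$, estimate \eqref{key} becomes
\[
\tfrac12\|q_n-q\|^2\le F(q_n)-F(q)\le F_n(q_n)-F(q)+\eta_n
\le F(p_n)-F(q)+2\eta_n\to0.
\]
The operators $P_h$ are contractions in $L^1(\GC)$, and $P_hg\to g$ for
continuous $g$, hence for all $g\in L^1(\GC)$. So $P_{h_n}g_n\to g$ in
$L^1(\GC)$, and \eqref{value} passes to the limit as before. Thus a limit of
fully discrete steps is a step in the sense of \eqref{step}. The proof of
Proposition~\ref{p-conv} now applies as written, except that at $t=0$ we use
the assumed convergence of the initial values.
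\end{proof}

The last lemma is not part of the convergence argument. It only checks
\eqref{approx} for the usual meshes; compare \cite{HL} for the plane Signorini
problem.

\begin{lemma}[Approximation of admissible states]\label{l-approx}
Shape-regular meshes satisfy \eqref{approx}.
\end{lemma}

\begin{proof}
We use three known facts about a bounded Lipschitz domain $G$.
\begin{enumerate}
\item[(i)] If $S\subset\partial G$ is a finite union of $(d{-}1)$-simplices,
then Lipschitz functions vanishing on $S$ are dense among the
$H^1(G)$-functions with zero trace on $S$ \cite{BMMM}.
\item[(ii)] There is a linear extension operator from $G$ to $\R^d$ that is
bounded in both $H^1$ and $W^{1,\infty}$ \cite[Chap.~VI]{Stein}.
\item[(iii)] There is a smooth vector field whose inward normal component is
at least $1$ a.e.\ on $\partial G$ \cite[Lemma~1.5.1.9]{Gr}.
\end{enumerate}
Let $(u,\pi)\in K$, and let $S_j$ be the flat faces of $\GC$, with normals
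$\nu_j$. With the extension operator $X$ of $\Omega_2$, put
$\gamma_j(v)=((v_1-Xv_2){\cdot}\nu_j)^-\in H^1(\Omega_1)$. This depends
continuously on $v$, and $\gamma_j(u)$ vanishes on $S_j$. By (i), choose
Lipschitz functions $v^n\to u$ vanishing on $\GD$ and
$\gamma_j^n\to\gamma_j(u)$ vanishing on $S_j$, with convergence in $H^1$. Then
$\varphi^n=\sum_j|\gamma_j(v^n)-\gamma_j^n|$ is Lipschitz, tends to $0$ in
$H^1(\Omega_1)$, and dominates $\jump{v^n}_{\rm N}^-$ on $\GC$.

By (iii) and a cut-off, there is a smooth field $w$ with $w{\cdot}\nu\ge1$ on
$\GC$ and $w=0$ on $\GD$. Adding $\varphi^nw$ to $v_1^n$ gives admissible
Lipschitz displacements converging to $u$. Lipschitz functions are also dense
in $H^1(\GC)$, by local charts. So Lipschitz pairs are dense in $K$.

The nodal interpolants of such a pair lie in $K_h$, because $\nu$ is constant
on each element of $\GC$. They converge uniformly. By shape regularity, their
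gradients are bounded and converge at almost every point of
differentiability. So they converge in $Q$ by Rademacher's theorem and
dominated convergence.
\end{proof}

\end{document}
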